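\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}} \def\QQ{{\mathbb Q}}
\def\cC{{\mathcal C}} \def\cD{{\mathcal D}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newenvironment{demo}[1][Proof]{\noindent{\bf #1: }}{\hfill$\Box$\medskip}

\title{Moving averages and the density of conjugacy classes of circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonatti and Guelman that every $C^1$-conjugacy class is dense among the $C^1$-diffeomorphisms of the circle with a given irrational rotation number. The main step is to replace a topological conjugacy by its moving average.
\end{abstract}

\section{Introduction}

By the work of H.~Poincar\'e and A.~Denjoy, a $C^2$-diffeomorphism of the circle with irrational rotation number $\alpha$ is topologically conjugate to the rotation $R_\alpha$. The conjugacy need not be differentiable, and for $C^1$-diffeomorphisms it need not exist. So the space $F^r_\alpha$ of orientation preserving $C^r$-diffeomorphisms with rotation number $\alpha$, studied by M.~Herman \cite{He}, splits into different differentiable conjugacy classes.

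Write $\cC^1(f)$ for the set of conjugates $hfh^{-1}$ of $f$ by orientation preserving $C^1$-diffeomorphisms $h$. C.~Bonatti and N.~Guelman \cite{BG} showed that all these classes have the same closure:

\begin{theo}[Bonatti--Guelman]\label{t.main}
Let $\alpha$ be irrational and $f\in F^1_\alpha$. Then $\cC^1(f)$ is $C^1$-dense in $F^1_\alpha$.
\end{theo}

Since $h$ can be approximated by smooth diffeomorphisms, the conjugates of $f$ by $C^\infty$-diffeomorphisms are dense as well.

The proof in \cite{BG} matches long orbit segments of two diffeomorphisms by a piecewise affine map. It requires a choice of special return times, a perturbation at both ends of the segments, a smoothing of the corners, and a separate treatment of wandering intervals.

A second route is due to A.~Navas. He proved in \cite{Na1}, by a short argument, that $R_\alpha$ lies in the closure of $\cC^1(f)$. It then suffices to know that $\cC^1(R_\alpha)$ is dense. This follows from a deep theorem of J.-C.~Yoccoz \cite[Chapitre III]{Yo}: the smooth conjugates of $R_\alpha$ are $C^\infty$-dense in $F^\infty_\alpha$. Navas uses this scheme in \cite[Corollary 1]{Na2}, for diffeomorphisms with absolutely continuous derivative and a finer topology.

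We keep his scheme, and we replace the theorem of Yoccoz by an explicit formula and one application of the mean value theorem (Proposition~\ref{p.average}). We also reprove the result of \cite{Na1}, so that the whole proof relies only on the three textbook facts recalled in Section~\ref{s.notation}.

Being explicit, the construction also applies to two questions of \cite{BG}. The first asks whether the approximation can be made along a path. Navas \cite{Na1} did this for $g=R_\alpha$; we have not found the general case in the literature.

\begin{theo}\label{t.path}
Let $\alpha$ be irrational and $f,g\in F^1_\alpha$. There is a continuous path $h_t$, $t\in[0,1)$, of $C^1$-diffeomorphisms with $h_0=\mathrm{id}$ and $h_tfh_t^{-1}\to g$ in the $C^1$-topology as $t\to1$.
\end{theo}

The second asks for the analogue of Theorem~\ref{t.main} for commuting pairs (see also the remark at the end of \cite[\S II]{Na1}). Here our answer is partial, since the pair to be approximated must act minimally.

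\begin{theo}\label{t.pairs}
Let $\alpha,\beta$ be irrational, and let $(f_1,f_2)$ and $(g_1,g_2)$ be commuting pairs in $F^1_\alpha\times F^1_\beta$. If all orbits of the group generated by $g_1,g_2$ are dense, then $(g_1,g_2)$ is a $C^1$-limit of simultaneous $C^1$-conjugates of $(f_1,f_2)$.
\end{theo}

\subsection{Idea of the proof and organization of the paper}

Suppose that $g=\varphi R_\alpha\varphi^{-1}$ for a homeomorphism $\varphi$, and let $k(x)$ be the mean of $\varphi$ over $[x,x+t]$. Then $k$ is a diffeomorphism, and its derivative at $x$ is $1/t$ times the length of $I=\varphi([x,x+t])$. Its derivative at $x+\alpha$ is $1/t$ times the length of $g(I)$. Hence the derivative of $kR_\alpha k^{-1}$ at $k(x)$ is exactly the mean slope of $g$ on the small interval $I$, however singular $\varphi$ may be.

Comparing a derivative with such a ratio of lengths is also the starting point of \cite{BG}. There the intervals come from an orbit segment, whose two ends cause most of the work. Our family of intervals is invariant under $g$, so it has no ends. The moving average itself is a classical smoothing device (the Steklov mean), and it is applied to homeomorphisms of the line in the Beurling--Ahlfors extension \cite{BA}.

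Section~\ref{s.average} carries out this computation. Section~\ref{s.main} deduces Theorem~\ref{t.main} from it and from the result of Navas, which is proved in Section~\ref{s.rotation}. Section~\ref{s.further}, which is not needed for Theorem~\ref{t.main}, proves Theorems~\ref{t.path} and~\ref{t.pairs}.

\section{Moving averages}\label{s.average}

In this section we fix the notation and then use one averaging operator twice: on a conjugacy, and on a diffeomorphism.

\subsection{Notation and classical facts}\label{s.notation}

We work with lifts. Let $\cD^r$ be the group of increasing $C^r$-diffeomorphisms $h$ of $\RR$ (homeomorphisms if $r=0$) such that $h(x+1)=h(x)+1$. We write $\|\cdot\|$ for the supremum norm and $dh$ for the derivative. The group $\cD^1$ is a topological group for the distance
$$\mathrm{dist}(f,g)=\|f-g\|+\|df-dg\|.$$
Let $\rho(f)=\lim f^n(0)/n$ and $R_\alpha(x)=x+\alpha$. We fix $\alpha\in\RR\setminus\QQ$ and identify $F^r_\alpha$ with $\{f\in\cD^r:\rho(f)=\alpha\}$. We use the following facts (see \cite[\S\S 4.1, 11.1, 11.2, 12.1]{KH}).

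\begin{itemize}
\item[(A)] On $\cD^0$, the function $\rho$ is invariant under conjugacy, continuous for the uniform topology, and nondecreasing. Moreover $f(x)-x=\rho(f)$ for some $x$.
\item[(B)] (Denjoy \cite{De}.) For every $g\in F^2_\alpha$ there is $\varphi\in\cD^0$ with $\varphi R_\alpha=g\varphi$.
\item[(C)] (Unique ergodicity.) If $f\in F^0_\alpha$ and $\psi$ is continuous and $1$-periodic, then $\frac1n\sum_{i=0}^{n-1}\psi\circ f^i$ converges uniformly to a constant.
\end{itemize}

For $\varphi\in\cD^0$ and $t>0$, the \emph{moving average} of $\varphi$ is
$$A_t\varphi(x)=\frac1t\int_0^t\varphi(x+s)\,ds.$$
It satisfies $A_t\varphi(x+1)=A_t\varphi(x)+1$ and
\begin{equation}\label{e.derivative}
d(A_t\varphi)(x)=\frac{\varphi(x+t)-\varphi(x)}{t}>0.
\end{equation}
Therefore $A_t$ maps $\cD^r$ into $\cD^{r+1}$.

\subsection{Averaging a topological conjugacy}

For $g\in\cD^1$, set $\omega_g(\delta)=\sup\{|dg(a)-dg(b)|:|a-b|\le\delta\}$.

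\begin{prop}\label{p.average}
Let $g\in\cD^1$ and $\varphi\in\cD^0$ satisfy $\varphi R_\alpha=g\varphi$. Let $t>0$, $k=A_t\varphi$ and $\delta=\max_x\big(\varphi(x+t)-\varphi(x)\big)$. Then
$$\mathrm{dist}(kR_\alpha k^{-1},g)\le\delta\,\|dg\|+\omega_g(\delta).$$
In particular, $kR_\alpha k^{-1}$ tends to $g$ in $\cD^1$ as $t\to0$.
\end{prop}

\begin{demo}
Put $\tilde g=kR_\alpha k^{-1}$. Take any $y\in\RR$, write $y=k(x)$, and let
$$I=[a,b]=[\varphi(x),\varphi(x+t)].$$
This interval has length at most $\delta$, and $g(I)=[\varphi(x+\alpha),\varphi(x+\alpha+t)]$.

As $\varphi$ is increasing, $y=k(x)$ lies in $I$ and $\tilde g(y)=k(x+\alpha)$ lies in $g(I)$. So $\tilde g(y)$ and $g(y)$ both lie in $g(I)$, which gives $|\tilde g(y)-g(y)|\le\delta\|dg\|$.

By \eqref{e.derivative} and the mean value theorem,
$$d\tilde g(y)=\frac{dk(x+\alpha)}{dk(x)}=\frac{g(b)-g(a)}{b-a}=dg(\xi)$$
for some $\xi\in I$. Since $y\in I$, we get $|d\tilde g(y)-dg(y)|\le\omega_g(\delta)$.

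The last assertion follows from the uniform continuity of $\varphi$ and of $dg$.
\end{demo}

\subsection{Averaging a diffeomorphism}

The next lemma is standard (see \cite{He}). It lets us avoid wandering intervals.

\begin{lemm}\label{l.smooth}
Let $g\in F^1_\alpha$. For each $t>0$ there is a constant $c$ with $|c|\le\|A_tg-g\|$ such that $g_t=A_tg+c$ belongs to $F^2_\alpha$. Moreover $g_t\to g$ in $\cD^1$ as $t\to0$.
\end{lemm}

\begin{demo}
Let $\varepsilon=\|A_tg-g\|$. Then $A_tg-\varepsilon\le g\le A_tg+\varepsilon$, so by (A) there is $c\in[-\varepsilon,\varepsilon]$ with $\rho(A_tg+c)=\alpha$. The values of $A_tg$ and $d(A_tg)$ at $x$ are the means of $g$ and $dg$ over $[x,x+t]$. Hence $A_tg\to g$ in $\cD^1$, and $c\to0$.
\end{demo}

\section{Proof of the main result}\label{s.main}

The only other ingredient is the following statement, proved in the next section.

\begin{prop}[Navas \cite{Na1}]\label{p.navas}
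For every $f\in F^1_\alpha$, the rotation $R_\alpha$ belongs to the closure of $\cC^1(f)$.
\end{prop}

\begin{demo}[Proof of Theorem~\ref{t.main}]
Let $K$ be the closure of $\cC^1(f)$ in $\cD^1$. Conjugation by an element of $\cD^1$ is a homeomorphism of $\cD^1$ preserving $\cC^1(f)$, so it preserves $K$. By Proposition~\ref{p.navas}, $K$ contains $R_\alpha$, and therefore $kR_\alpha k^{-1}$ for every $k\in\cD^1$. By (B) and Proposition~\ref{p.average}, $K$ contains $F^2_\alpha$. By Lemma~\ref{l.smooth}, it contains $F^1_\alpha$.
\end{demo}

\section{Approaching the rotation: proof of Proposition~\ref{p.navas}}\label{s.rotation}

The argument of this section is that of \cite{Na1}. By the chain rule and (C), applied to $\psi=\log df$, the functions $\frac1n\log df^n$ converge uniformly to a constant. Each of them vanishes somewhere, because $\int_0^1df^n=1$. Hence
\begin{equation}\label{e.exponent}
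\tfrac1n\|\log df^n\|\longrightarrow0.
\end{equation}
Define a continuous periodic function $u_n$ and a diffeomorphism $b_n\in\cD^1$ by
\begin{equation}\label{e.navas}
u_n=\frac1n\sum_{i=0}^{n-1}\log df^i,\qquad
b_n(x)=\frac{\int_0^xe^{u_n}}{\int_0^1e^{u_n}},
\end{equation}
and let $\tilde f_n=b_nfb_n^{-1}$. Since $(\log df^i)\circ f+\log df=\log df^{i+1}$, the sum telescopes:
\begin{equation}\label{e.telescope}
(\log d\tilde f_n)\circ b_n=u_n\circ f+\log df-u_n=\tfrac1n\log df^n.
\end{equation}
By \eqref{e.exponent}, $d\tilde f_n\to1$ uniformly. By (A), the periodic function $\tilde f_n-R_\alpha$ vanishes somewhere, so $\|\tilde f_n-R_\alpha\|\le\|d\tilde f_n-1\|$. Thus $\tilde f_n\to R_\alpha$ in $\cD^1$. This proves Proposition~\ref{p.navas} and completes the proof of Theorem~\ref{t.main}.\hfill$\Box$

\section{Paths and commuting pairs}\label{s.further}

We now observe that the constructions above depend continuously on their parameters, and that they can handle two maps at once.

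\subsection{Proof of Theorem~\ref{t.path}}

\begin{lemm}\label{l.path}
For every $g\in F^1_\alpha$ there is a continuous path $k_s$, $s\in(0,1]$, in $\cD^1$ such that $k_sR_\alpha k_s^{-1}\to g$ as $s\to0$.
\end{lemm}

\begin{demo}
Let $g_s=A_sg+c(s)$ be given by Lemma~\ref{l.smooth}. By (B), $g_s=\varphi_sR_\alpha\varphi_s^{-1}$ with $\varphi_s\in\cD^0$. After composing $\varphi_s$ with a translation on the right, we may assume $\varphi_s(0)=0$.

For $c\neq0$, the periodic function $\varphi_s^{-1}(g_s+c)\varphi_s-R_\alpha$ never vanishes, so $\rho(g_s+c)\neq\alpha$ by (A). Thus $c(s)$ is the only constant for which $\rho(A_sg+c(s))=\alpha$. The function $c(s)$ is bounded, and its graph is closed by the continuity of $\rho$; hence it is continuous. It follows that $\varphi_s(n\alpha+m)=g_s^n(0)+m$ is continuous in $s$ for all $n,m\in\ZZ$. Since $\ZZ\alpha+\ZZ$ is dense and the $\varphi_s$ belong to $\cD^0$, the maps $\varphi_s$ and $\varphi_s^{-1}$ depend continuously on $s$ in the uniform topology.

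Consequently
$$\tau(s)=\min_y\big(\varphi_s^{-1}(y+s)-\varphi_s^{-1}(y)\big)$$
is positive and continuous, and $k_s=A_{\tau(s)}\varphi_s$ is a continuous path in $\cD^1$ by \eqref{e.derivative}. The definition of $\tau$ gives $\varphi_s(x+\tau(s))-\varphi_s(x)\le s$ for all $x$. Also $\|dg_s\|\le\|dg\|$ and $\omega_{g_s}\le\omega_g$, because $dg_s$ is an average of translates of $dg$. Proposition~\ref{p.average} now yields
$$\mathrm{dist}(k_sR_\alpha k_s^{-1},g_s)\le s\|dg\|+\omega_g(s),$$
and we conclude because $g_s\to g$.
\end{demo}

As in \cite{Na1}, extend $u_n$ to real parameters $v\ge1$ by linear interpolation between consecutive integers, and define $b_v$ from $u_v$ as in \eqref{e.navas}. This is a continuous path in $\cD^1$. The middle term of \eqref{e.telescope} is affine in $u_n$, so the argument of Section~\ref{s.rotation} shows that $\tilde f_v=b_vfb_v^{-1}$ tends to $R_\alpha$ as $v\to\infty$.

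Let $k_s$ be given by Lemma~\ref{l.path}, and let $J_n=[\frac1{n+1},\frac1n]$. The set $\{k_s:s\in J_n\}$ is compact, so there is $V_n$ such that
$$\mathrm{dist}(k_s\tilde f_vk_s^{-1},\,k_sR_\alpha k_s^{-1})\le\tfrac1n\qquad\text{for all }s\in J_n\text{ and }v\ge V_n.$$
Choose a continuous function $v\colon(0,1]\to[1,\infty)$ with $v\ge V_n$ on $J_n$ for every $n$, and put $H_s=k_sb_{v(s)}$. Then $H_sfH_s^{-1}\to g$ as $s\to0$. Since $\cD^1$ is convex, we obtain the path $h_t$ by following the segment from $\mathrm{id}$ to $H_1$ and then the path $H_s$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{t.pairs}}

The commuting circle maps $g_1,g_2$ preserve a common probability measure. It has no atoms because $\alpha$ is irrational, and it has full support because all orbits are dense. Its distribution function therefore belongs to $\cD^0$, and the inverse $\varphi$ of this function satisfies $\varphi R_\alpha=g_1\varphi$ and $\varphi R_\beta=g_2\varphi$. In Proposition~\ref{p.average}, the map $k=A_t\varphi$ depends only on $\varphi$ and $t$. Hence $(kR_\alpha k^{-1},kR_\beta k^{-1})$ tends to $(g_1,g_2)$ as $t\to0$.

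On the other hand, $(R_\alpha,R_\beta)$ is a limit of simultaneous conjugates of $(f_1,f_2)$, by \cite{Na1}. Indeed, use $u_n=n^{-2}\sum_{0\le i,j<n}\log d(f_1^if_2^j)$ to define $b_n$ in \eqref{e.navas}. The telescoping in \eqref{e.telescope} then bounds $\|\log d(b_nf_lb_n^{-1})\|$ by $\frac1n\|\log df_l^n\|$ for $l=1,2$, and this tends to $0$ by \eqref{e.exponent}. So the closure of the conjugacy class of $(f_1,f_2)$ contains $(R_\alpha,R_\beta)$. Being invariant under conjugacy, it contains $(g_1,g_2)$.\hfill$\Box$

\end{document}
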